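\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\mathrm i}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\m}{\mathbf m}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the asymptotic stability of ground states of the pure power NLS on the line at any order of the Fermi Golden Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuccagna and Maeda proved that the ground states of the pure power NLS on the line are asymptotically stable under even perturbations when a Fermi Golden Rule (FGR) of order 3 or 4 holds. We give an elementary proof. After one virial inequality, the radiation and the internal mode are bounded together by Plancherel's identity in time and a compactness argument for an ordinary differential equation. No dispersive or smoothing estimate is used. The proof applies to the FGR of every order for $3<p<5$, and it needs no hypothesis on threshold resonances.
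\end{abstract}

\section{Introduction}

This note concerns the focusing Nonlinear Schr\"odinger Equation (NLS)
\begin{equation}\label{nls}
\im\partial_tu+\partial_x^2u+f(u)=0,\qquad f(u)=|u|^{p-1}u,\qquad 3<p<5,
\end{equation}
in the space $H^1_\rad$ of the even elements of $H^1(\R,\C)$. Its ground states are the solutions $e^{\im\omega t}\phi_\omega$, $\omega>0$, where
\[
\phi_\omega(x)=\omega^{\frac1{p-1}}\phi(\sqrt\omega x),\qquad
\phi(x)=\Big(\frac{p+1}2\Big)^{\frac1{p-1}}\operatorname{sech}^{\frac2{p-1}}\Big(\frac{p-1}2x\Big).
\]
Every $u_0\in H^1_\rad$ generates a solution $u\in C^0(\R,H^1_\rad)\cap C^1(\R,H^{-1})$, along which
\[
\mathbf E(u)=\tfrac12\|u'\|_{L^2}^2-\tfrac1{p+1}\|u\|_{L^{p+1}}^{p+1}
\quad\text{and}\quad \mathbf Q(u)=\tfrac12\|u\|^2_{L^2}
\]
are constant. Our starting point is the theorem of Cazenave and Lions \cite{CL}, in the quantitative form given by the method of Weinstein \cite{W}.

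\begin{theorem}[Orbital Stability]\label{thm:orb}
If $\|u_0-\phi\|_{H^1}$ is small enough, then
\[
\sup_{t\in\R}\inf_{\theta\in\R}\|u(t)-e^{\im\theta}\phi\|_{H^1}\le C\|u_0-\phi\|_{H^1}.
\]
\end{theorem}

The linearization of \eqref{nls} at $\phi$ is built from
\[
L_+=-\partial_x^2+1-p\phi^{p-1},\qquad L_-=-\partial_x^2+1-\phi^{p-1}.
\]
We take two facts about these operators from Chang et al.\ \cite[Sect.~3]{Chang}.

\begin{proposition}\label{prop:known}
Let $3<p<5$.
\begin{enumerate}
\item[(1)] Below $1$, the spectrum of $L_-$ is the simple eigenvalue $0$, with eigenfunction $\phi$. That of $L_+$ consists of two simple eigenvalues: a negative one, with eigenfunction $\phi^{(p+1)/2}$, and $0$, with eigenfunction $\phi'$.
\item[(2)] There is exactly one $\lambda=\lambda(p)\in(0,1)$ for which
\begin{equation}\label{mode}
L_+a=\lambda b,\qquad L_-b=\lambda a
\end{equation}
has a nonzero solution $(a,b)\in H^2(\R,\R^2)$.
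\end{enumerate}
\end{proposition}

We fix such a pair $(a,b)$, the internal mode. The Fermi Golden Rule (FGR) is of order $n\ge2$ when
\begin{equation}\label{order}
(n-1)\lambda<1<n\lambda .
\end{equation}
In Section \ref{sec:prof} we construct the Refined Profile
\begin{equation}\label{scal}
\phi[\omega,z](x)=\omega^{\frac1{p-1}}\phi[z](\sqrt\omega x),\qquad
\phi[z]=\phi+a\Re z+\im b\Im z+O(|z|^2),
\end{equation}
where $\phi[z]$ is a polynomial in $(z,\overline z)$ with exponentially decaying coefficients. The construction also yields the FGR constant $\gamma_n(p)$ of Cuccagna and Maeda \cite{CM}, see \eqref{gamma}.

\begin{theorem}\label{thm:main}
Let $3<p<5$ and $n\ge2$ satisfy \eqref{order}, and suppose $\gamma_n(p)\ne0$. To each $\epsilon>0$ there corresponds a $\delta>0$ with the following property. If $u_0\in H^1_\rad$ and $\|u_0-\phi\|_{H^1}<\delta$, then
\begin{equation}\label{ansatz}
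u(t)=e^{\im\vartheta(t)}\big(\phi[\omega(t),z(t)]+\eta(t)\big)
\end{equation}
with $(\vartheta,\omega,z)\in C^1(\R,\R\times(0,\infty)\times\C)$, and for some $\omega_\pm>0$
\begin{gather}
\int_\R\|e^{-\langle x\rangle}\eta(t)\|_{H^1}^2\,dt<\epsilon,\qquad\langle x\rangle=\sqrt{1+x^2},\label{concl1}\\
\lim_{t\to\pm\infty}\|e^{-\langle x\rangle}\eta(t)\|_{L^2}=0,\qquad
\lim_{t\to\pm\infty}z(t)=0,\qquad\lim_{t\to\pm\infty}\omega(t)=\omega_\pm.\label{concl2}
\end{gather}
\end{theorem}

\begin{remark}
The cases $n=3,4$ give the main result of \cite{CM}, Theorem 1.7 there. That theorem also assumes $\lambda'(p)<0$ and the absence of a threshold resonance, and we need neither. The orders $n\ge5$ were left out of \cite{CM} because of the limited smoothness of $f$. The condition $\gamma_n(p)\neq0$ is a hypothesis in both theorems. Its genericity for $n=3$ is a separate result, \cite[Proposition 1.6]{CM}, which we neither use nor reprove.
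\end{remark}

\begin{remark}\label{rem:lin}
The printed statement of \cite[Theorem 1.7]{CM} needs a correction. It displays only the terms of the profile of degree at most one in $z$, whereas its proof \cite[Sect.~4]{CM} estimates the remainder after the whole profile, as in \eqref{ansatz}. The two remainders differ by $O(|z|^2)$, so \eqref{concl2} holds for both. The bound \eqref{concl1}, however, must be read with the whole profile. In Section \ref{sec:lin} we show that for $n=3,4$ it fails with the truncated profile, for any choice of parameters $(\omega,z)$ near $(1,0)$. That section is not part of the proof of Theorem \ref{thm:main}.
\end{remark}

The proof in \cite{CM} follows \cite{CM1} and is an instance of the virial--Kato method, for which see the recent account by Cuccagna et al.\ \cite{CDM}. A virial inequality reduces the problem to bounding $z^n$ and a localized norm of $\eta$ in $L^2_t$. The first bound comes from a functional designed for the FGR, as in Kowalczyk and Martel \cite{KM}. The second comes from the weighted dispersive estimate of Krieger and Schlag \cite{KS} and two smoothing estimates for the linearized flow. A continuation argument joins the pieces. Near the cubic NLS, Martel \cite{M} and Rialland \cite{R} obtain the second bound from Darboux transformations and another virial inequality.

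We keep two of these ingredients and prove both. One is the Refined Profile of Cuccagna and Maeda \cite{CM2,CM}. The other is the first virial inequality, with the treatment of the nonlinear term due to Kowalczyk et al.\ \cite{KMM}. Everything else is replaced by Lemma \ref{lem:stat}. The point is that $(\eta,\overline\eta,z^n,\overline z^n)$ solves an autonomous linear system, up to a relatively small error, and that the virial inequality controls $\eta'$ on an interval as long as we like. After a Fourier transform in time, compactness reduces the desired bound to a qualitative fact: this system has no eigenvector whose $x$-derivative is square integrable. At the frequencies $\pm n\lambda$ this is where the FGR enters. We never estimate the linearized group or the boundary values of its resolvent.

The general devices behind this step are classical. Plancherel's identity in time underlies the theory of Kato \cite{K}. Deducing observability from a stationary inequality is the Hautus test of control theory, see Burq and Zworski \cite{BZ} and Miller \cite{Mi}. Arguing by compactness and uniqueness is customary there and for the limiting absorption principle. Liouville theorems were brought into soliton stability by Martel and Merle \cite{MM}.

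\section{Linearization}\label{sec:H}

\begin{notation}
We write $\|\cdot\|$ for the norm of $L^2(\R)$ and $\ip uv=\Re\int u\overline v\,dx$. For a complex function $w$ we set $\vec w=(w,\overline w)^\intercal$. For $h=(h_1,h_2)^\intercal$ we set $h_\pm=h_1\pm h_2$, $\sigma_1h=(h_2,h_1)^\intercal$ and $\sigma_3h=(h_1,-h_2)^\intercal$. We use the weights
\[
\rho=e^{-\kappa|x|}\ \text{ with }4\kappa=1-(n-1)\lambda,\qquad
\zeta_A=e^{-|x|/A}\ \text{ with }A\ge1/\kappa .
\]
Implicit constants never depend on $A$, on $t$ or on the solution $u$. Note that $\phi\sim e^{-|x|}$.
\end{notation}

\begin{lemma}\label{lem:ode}
Let $-y''+qy=F$ on $\R$, with $q\in\R$, $y'\in L^2$ and $|F|\lesssim e^{-c|x|}$, $c>0$. Then $y$ is bounded and $y'$ decays exponentially. If $q\ne0$, so does $y$. If $q>c^2$, then $|y|+|y'|\lesssim e^{-c|x|}$.
\end{lemma}

\begin{proof}
If $q>0$, then $y=(2\sqrt q)^{-1}e^{-\sqrt q|\cdot|}*F$. If $q=-k^2\le0$, then $y-\int_x^\infty k^{-1}\sin(k(x-s))F(s)\,ds$, with kernel $x-s$ for $k=0$, solves the homogeneous equation and has derivative in $L^2(0,\infty)$. So it is constant, and it vanishes if $k\neq0$. The same applies at $-\infty$.
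\end{proof}

The internal mode is even. Indeed, let $(a,b)$ be an odd solution of \eqref{mode}. Then $b\perp\phi'$, and Proposition \ref{prop:known}(1) gives $\|b\|^2\le\ip{L_-b}b=\lambda^2\ip{L_+^{-1}b}b\le\lambda^2\|b\|^2$, so $a=b=0$.

The linearized equation is $\im\partial_t\vec w=H\vec w$, where
\[
H=\sigma_3\Big(-\partial_x^2+1-\frac{p+1}2\phi^{p-1}-\frac{p-1}2\phi^{p-1}\sigma_1\Big).
\]
We have $\sigma_1H=-H\sigma_1$, and $Hh=\tau h$ is equivalent to $L_\pm h_\pm=\tau h_\mp$. Moreover $H$ is symmetric for the complex bilinear form
\[
[h,k]=\int_\R(h_1k_1-h_2k_2)\,dx .
\]
If $h'\in L^2$, then $|h|\lesssim\langle x\rangle^{1/2}$ and $\phi^{p-1}h$ decays exponentially. Hence, whenever $(H-\tau)h$ decays exponentially and $\tau\in\R$, Lemma \ref{lem:ode} applies to $h_1$ with $q=1-\tau$ and to $h_2$ with $q=1+\tau$.

Let
\[
e_1=\im\phi,\qquad e_2=\partial_\omega\phi_\omega|_{\omega=1},\qquad e_3=a,\qquad e_4=\im b,
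\]
and let $\mathcal N$ be the complex span of the $\vec e_j$. Lemma \ref{lem:ode} gives $|e_j|\lesssim\rho^4$. With $\Xi=\frac12(a+b,a-b)^\intercal$, the vectors $\vec e_1,\vec e_2,\Xi,\sigma_1\Xi$ also span $\mathcal N$. Since $L_+e_2=-\phi$,
\begin{equation}\label{HN}
H\vec e_1=0,\qquad H\vec e_2=\im\vec e_1,\qquad H\Xi=\lambda\Xi,\qquad H\sigma_1\Xi=-\lambda\sigma_1\Xi .
\end{equation}
From \eqref{mode} and $\mathbf Q(\phi_\omega)=\omega^{\frac2{p-1}-\frac12}\mathbf Q(\phi)$ we get
\[
\ip\phi{e_2}>0,\qquad\ip ab=\lambda^{-1}\ip{L_-b}b>0,\qquad\ip\phi a=\ip{e_2}b=0.
\]
As $[\vec v,\vec w]=2\im\Im\int vw$, the form $[\cdot,\cdot]$ is nondegenerate on $\mathcal N$. Let $P$ be the projection along $\mathcal N$ onto $\{h:[h,\mathcal N]=0\}$. It commutes with $H$, and it is bounded in $H^{-1}$ and for the norm $\|\rho\,\cdot\|$. Also
\[
(1-P)\vec w=\sum_{j=1}^4\ell_j(w)\vec e_j,
\]
where the $\ell_j$ are real valued, $\R$-linear, and satisfy $\ell_j(e_k)=\delta_{jk}$.

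\begin{lemma}[Liouville property]\label{lem:liou}
Let $h$ be even, with $h'\in L^2$, $Ph=h$ and $Hh=\tau h$ for some $\tau\in\R$. Then $h=0$.
\end{lemma}

For $|\tau|\le1$ the proof is a count of negative directions, in the spirit of Cuccagna et al.\ \cite{CPV}, and it covers the thresholds. For $|\tau|>1$ the result is known, see Perelman \cite{P}, Krieger and Schlag \cite{KS} and Collot et al.\ \cite{CGP}. We include a sign argument of the kind found in \cite{CGP} and in Kim \cite{Kim}.

\begin{proof}
Suppose $h\ne0$. Since $\mathcal N$ is invariant under conjugation and under $\sigma_1$, we may assume that $h$ is real and $\tau\ge0$.

\emph{Case $0\le\tau\le1$.} Let $V$ be the real span of $\vec e_2,\Xi,h$, which has dimension three. By Lemma \ref{lem:ode}, each $k\in V$ is bounded, and $k'$, $k_2$ and $(H-1)k$ decay exponentially. Integration by parts gives
\begin{equation}\label{form}
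2[(H-1)k,k]=\int\big(|k_+'|^2-p\phi^{p-1}k_+^2\big)+\int\big(|k_-'|^2-\phi^{p-1}k_-^2\big)+4\|k_2\|^2 .
\end{equation}
The form $[(H-1)k,k]$ is diagonal in the basis $\vec e_2,\Xi,h$. Its first two entries are $-2\ip\phi{e_2}<0$ and $(\lambda-1)\ip ab<0$. The third is $0$ if $\tau=1$. Otherwise it is $(\tau-1)\ip{h_+}{h_-}\le0$, because $\tau\ip{h_+}{h_-}=\ip{L_-h_-}{h_-}\ge0$, and $h_+=0$ when $\tau=0$.

Choose $0\ne k\in V$ with $\ip{k_+}{\phi^{(p+1)/2}}=\ip{k_-}\phi=0$. By Proposition \ref{prop:known}(1), the two integrals in \eqref{form} are bounded below by $-C\ip{k_+}{\phi^{(p+1)/2}}^2$ and $-C\ip{k_-}\phi^2$. These bounds pass from even $H^1$ functions to our bounded $k_\pm$ by a cutoff at $|x|\sim r\to\infty$, whose derivative is $O(r^{-1/2})$ in $L^2$. Hence
\[
0\ge[(H-1)k,k]\ge2\|k_2\|^2 .
\]
It follows that $k$ is a multiple of $h$ and that $h_2=0$. The second row of $Hh=\tau h$ then gives $h_1=0$, a contradiction.

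\emph{Case $\tau>1$.} Levinson's theorem \cite[Ch.~3, Theorem 8.1]{CoL} states that if a constant matrix $B_0$ has distinct eigenvalues $r_j$, with eigenvectors $v_j$, and $B\in L^1(0,\infty)$, then $y'=(B_0+B(x))y$ has a basis of solutions $e^{r_jx}(v_j+o(1))$ as $x\to+\infty$. Here the $r_j$ are $\pm\im\sqrt{\tau-1}$ and $\pm\sqrt{\tau+1}$, and $(h,h')\to0$ by Lemma \ref{lem:ode}. So, up to a real factor, $h=e^{-\sqrt{\tau+1}\,x}((0,1)^\intercal+o(1))$. Let $x_0\ge0$ be minimal such that $h_+>0>h_-$ on $(x_0,\infty)$. From $L_-\phi=L_+\phi'=0$ we obtain, at $x_0$,
\[
\phi h_-'-\phi'h_-=\tau\int_{x_0}^\infty\phi h_+>0,\qquad
\phi'h_+'-\phi''h_+=\tau\int_{x_0}^\infty\phi'h_->0 .
\]
By evenness the first inequality excludes $x_0=0$. It also excludes $h_-(x_0)=0$, since then $h_-'(x_0)\le0$. The second excludes $h_+(x_0)=0$, since then $h_+'(x_0)\ge0>\phi'(x_0)$. This contradicts the minimality of $x_0$.
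\end{proof}

For $-1<\tau<1$ the operator $H-\tau:H^2_\rad\to L^2_\rad$ is a compact perturbation of an invertible one. By Lemma \ref{lem:liou} and the Fredholm alternative it is invertible on the range of $P$. In view of \eqref{HN},
\begin{equation}\label{fred}
H-\tau\text{ is invertible for }\lambda<\tau<1,\qquad L^2_\rad=\operatorname{Ran}(H-\lambda)\oplus\C\Xi .
\end{equation}

\section{Refined profile}\label{sec:prof}

For a pair $\m=(m_1,m_2)$ of nonnegative integers, write $z^\m=z^{m_1}\overline z^{m_2}$, $|\m|=m_1+m_2$ and $\overline\m=(m_2,m_1)$. Let $\mathbf{NR}=\{1\le|\m|\le n\}\setminus\{(n,0),(0,n)\}$. We look for
\[
\phi[z]=\phi+\sum_{\m\in\mathbf{NR}}z^\m\xi_\m,\qquad
\Lambda(z)=\lambda+\sum_{3\le2j+1\le n}\lambda_j|z|^{2j},
\]
with $\xi_\m$ real and even and $\lambda_j\in\R$. We set $\Xi_\m=(\xi_\m,\xi_{\overline\m})^\intercal$ and prescribe $\Xi_{(1,0)}=\Xi$. If $\dot z=-\im\Lambda(z)z$, inserting $e^{\im t}\phi[z]$ in \eqref{nls} leaves the residual $e^{\im t}R[z]$, where
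\[
R[z]=\phi[z]''-\phi[z]+f(\phi[z])+\Lambda(z)\sum_{\m\in\mathbf{NR}}(m_1-m_2)z^\m\xi_\m .
\]
For fixed $x$, let $G_\m(x)$ be the coefficient of $z^\m$ in the Taylor expansion at $z=0$ of $f(\phi[z])-f(\phi)-Df(\phi)(\phi[z]-\phi)$.

\begin{proposition}[Refined Profile]\label{prop:prof}
The $\xi_\m$ and $\lambda_j$ can be chosen so that $\xi_\m,\xi_\m'$ and $G_\m,G_\m'$, $|\m|\le n$, are $O(\rho^4)$ and
\begin{equation}\label{res}
\big|R[z]-z^nG_{(n,0)}-\overline z^nG_{(0,n)}\big|\lesssim|z|^{n+1}\rho^4\qquad\text{for }|z|\le1 .
\end{equation}
\end{proposition}

\begin{proof}
We construct $\xi_\m$ by induction on $|\m|$, together with the bound
\begin{equation}\label{decay}
|\xi_\m|+|\xi_\m'|\lesssim\phi^{c_\m},\qquad c_\m=1-\lambda\min(|\m|,n-1)\ge4\kappa .
\end{equation}
Near $w=0$, the function $f(1+w)=(1+w)^{\frac{p+1}2}(1+\overline w)^{\frac{p-1}2}$ is a power series in $(w,\overline w)$ with real coefficients. So $G_\m/\phi^p$ is a real combination of products $\prod_i(\xi_{\m^i}/\phi)$ with at least two factors and $\sum_i|\m^i|=|\m|$. Thus $G_\m$ is known from the previous steps, and $|G_\m|+|G_\m'|\lesssim\phi^{p-\lambda|\m|}\lesssim\phi^{c_\m}$.

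Let $\m\in\mathbf{NR}$ and $d=m_1-m_2\ge0$. The coefficients of $z^\m$ and $z^{\overline\m}$ in $R[z]$ vanish exactly when
\begin{equation}\label{homol}
(H-d\lambda)\Xi_\m=\sigma_3(G_\m,G_{\overline\m})^\intercal+d\sum_{j=1}^{m_2}\lambda_j\Xi_{\m-(j,j)},
\end{equation}
the sum being absent if $d=0$. This holds for $\m=(1,0)$. For $|\m|\ge2$ there are three cases.
\begin{itemize}
\item If $d=0$, the equation is $L_+\xi_\m=G_\m$, and $L_+$ is invertible on even functions.
\item If $d=1$, the last term of the sum is $\lambda_{m_2}\Xi$, and $\lambda_{m_2}$ has not been used before. By \eqref{fred}, one real value of it makes the equation solvable.
\item If $2\le d\le n-1$, the right hand side is known and \eqref{fred} applies.
\end{itemize}
The data are real, so we can take $\Xi_\m$ real. In all cases, including $|\m|=1$, we have $1\mp d\lambda\ge c_\m>c_\m^2$. So Lemma \ref{lem:ode} gives \eqref{decay}.

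The Taylor polynomial of degree $n$ of $R[z]$ is now $z^nG_{(n,0)}+\overline z^nG_{(0,n)}$. All terms of $R[z]$ other than $f(\phi[z])$ are polynomials whose coefficients of degree above $n$ are $O(\rho^4)$. It remains to bound the Taylor remainder of $f(\phi[z])$.

Put $y=z\phi^{-\lambda}$. Then $f(\phi[z])=\phi^pf(1+\sum y^\m\xi_\m\phi^{\lambda|\m|-1})$, and by \eqref{decay} the coefficients of this sum are bounded uniformly in $x$. So there is $y_0>0$, independent of $x$, such that the remainder is $O(\phi^p|y|^{n+1})$ for $|y|\le y_0$. For $|y|>y_0$ the Taylor polynomial itself is $O(\phi^p|y|^{n+1})$, while \eqref{decay} gives
\[
|f(\phi[z])|\lesssim(\phi|y|^{n-1})^p\lesssim|z|^{p(n-1)}\rho^4\le|z|^{n+1}\rho^4 .
\]
Finally $\phi^p|y|^{n+1}=|z|^{n+1}\phi^{p-(n+1)\lambda}\lesssim|z|^{n+1}\rho^4$, because $p-2\lambda>1$.
\end{proof}

The vector $G=(G_{(n,0)},G_{(0,n)})^\intercal$ involves only the $\Xi_{(k,0)}$ with $k<n$, and \eqref{homol} determines these uniquely from $\Xi$. So, up to the normalization of $\Xi$, it is the vector $G_n$ of \cite[Sect.~5]{CM}. As in that paper, the hypothesis $\gamma_n(p)\ne0$ means that
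\begin{equation}\label{gamma}
\gamma_n(p):=\int_\R G^\intercal g\,dx\ne0\quad\text{for a solution $g\in L^\infty(\R,\R^2)$ of }Hg=n\lambda g .
\end{equation}

\section{Modulation, main inequalities and proof of Theorem \ref{thm:main}}\label{sec:mod}

The map $(\vartheta,\omega,z,u)\mapsto\big(\ell_j(e^{-\im\vartheta}u-\phi[\omega,z])\big)_{j=1}^4$ is $C^1$ for $u\in H^{-1}$. It vanishes at $(0,1,0,\phi)$, where its Jacobian matrix in $(\vartheta,\omega,\Re z,\Im z)$ is minus the identity. So for small $\delta$ the implicit function theorem, gauge invariance and Theorem \ref{thm:orb} give \eqref{ansatz} for all $t\in\R$, with $C^1$ parameters and
\begin{equation}\label{nu}
P\vec\eta=\vec\eta,\qquad\nu:=\sup_{t\in\R}\big(|\omega-1|+|z|+\|\eta\|_{H^1}\big)\lesssim\|u_0-\phi\|_{H^1}.
\end{equation}
Write $\Phi=\phi[\omega,z]$ and $R=\omega^{\frac p{p-1}}R[z](\sqrt\omega x)$. Define $\mu\in\R^4$ and $M$ by
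\begin{gather*}
\mu_1=\dot\vartheta-\omega,\qquad\mu_2=\dot\omega,\qquad\mu_3+\im\mu_4=\dot z+\im\omega\Lambda(z)z,\\
M=\mu_1\im\Phi+\mu_2\partial_\omega\Phi+\mu_3\partial_{\Re z}\Phi+\mu_4\partial_{\Im z}\Phi .
\end{gather*}
By scaling, $\im\dot\Phi+\Phi''-\dot\vartheta\Phi+f(\Phi)=R+\im M$. Hence \eqref{nls} becomes
\begin{equation}\label{eta}
\im\dot\eta+\eta''-\dot\vartheta\eta+f(\Phi+\eta)-f(\Phi)=-R-\im M .
\end{equation}
The quantity to be estimated is
\[
X(t)=\big(\|\rho\eta(t)\|^2+|z(t)|^{2n}\big)^{1/2}.
\]
For triples $Y=(h,c_+,c_-)$, with $h:\R\to\C^2$ and $c_\pm\in\C$, we define a Hilbert norm and an operator by
\begin{align*}
\|Y\|_\rho^2&=\|\rho h\|^2+|c_+|^2+|c_-|^2,\\
\mathcal HY&=\big(Hh-P\sigma_3(c_+G+c_-\sigma_1G),\ n\lambda c_+,\ -n\lambda c_-\big).
\end{align*}
We will read \eqref{eta} in two ways: as an NLS with a localized source, and as a perturbed linear system.

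\begin{lemma}\label{lem:eq}
For small $\nu$ we have $|\mu|\lesssim|z|^n+\nu X\lesssim X$ and
\begin{equation}\label{eqA}
\im\dot\eta+\eta''-\dot\vartheta\eta+f(\eta)=F\quad\text{with }\|\rho^{-2}F\|\lesssim X .
\end{equation}
The triple $Y=(\vec\eta,z^n,\overline z^n)$ satisfies $\|Y\|_\rho=\sqrt2X$ and
\begin{equation}\label{eqB}
\|\im\dot Y-\mathcal HY\|_\rho\lesssim\nu X .
\end{equation}
\end{lemma}

\begin{proof}
Since $f\in C^2$, we have $|f(\Phi+\eta)-f(\Phi)-Df(\phi)\eta|\lesssim\nu|\eta|$. By Proposition \ref{prop:prof},
\[
\|R-z^nG_{(n,0)}-\overline z^nG_{(0,n)}\|\lesssim\nu|z|^n,\qquad
\Big\|M-\sum_j\mu_je_j\Big\|\lesssim\nu|\mu| .
\]
Also $\|\rho(\dot\vartheta-1)\eta\|\le\nu(X+|\mu|)$. So \eqref{eta} and its conjugate give
\begin{equation}\label{vec}
\im\partial_t\vec\eta=H\vec\eta-\sigma_3(z^nG+\overline z^n\sigma_1G)-\im\sum_j\mu_j\vec e_j+r,\qquad\|\rho r\|\lesssim\nu(X+|\mu|).
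\end{equation}
The projection $1-P$ annihilates $\partial_t\vec\eta$ and $H\vec\eta$. Applying it, we get $|\mu|\lesssim|z|^n+\nu(X+|\mu|)$, which yields the bound on $\mu$. Applying $P$ to \eqref{vec} gives the first component of \eqref{eqB}. The other two follow from
\[
\im\partial_tz^n=n\omega\Lambda(z)z^n+\im nz^{n-1}(\mu_3+\im\mu_4)=n\lambda z^n+O(\nu X).
\]
Finally, $f\in C^2$ and $f(0)=0$ imply $|f(\Phi+\eta)-f(\Phi)-f(\eta)|\lesssim|\Phi||\eta|\lesssim\rho^3|\eta|$. Together with $|R|+|M|\lesssim\rho^3X$, this gives \eqref{eqA}.
\end{proof}

In particular $\dot z$ is bounded, and $\dot\eta$ is bounded in $H^{-1}$. Since $\rho\le\zeta_A$, we also have
\begin{equation}\label{deriv}
\|\rho\eta'\|\le\|(\zeta_A\eta)'\|+X .
\end{equation}
The theorem follows from two inequalities that go in opposite directions.

\begin{proposition}[Virial Inequality]\label{prop:vir}
There is a constant $C_0$, independent of $A$, such that for $A\nu$ small enough
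\[
\|(\zeta_A\eta)'\|^2\le2\dot{\mathcal I}+C_0X^2,
\]
where $\mathcal I\in C^1(\R)$ and $|\mathcal I|\le A\nu^2$.
\end{proposition}

\begin{proposition}[Observability Inequality]\label{prop:obs}
For every $\beta>0$ there is $A\ge1/\kappa$ such that, whenever $\nu$ and $\alpha>0$ are small enough in terms of $\beta$,
\[
\int_\R e^{-2\alpha|t|}X^2\,dt\le4\beta^2\int_\R e^{-2\alpha|t|}\|(\zeta_A\eta)'\|^2\,dt .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\beta$ by $8C_0\beta^2=1$, take $A$ from Proposition \ref{prop:obs}, and then take $\delta$ small. Multiply the virial inequality by $e^{-2\alpha|t|}$, whose total variation is $2$, and integrate by parts in $t$. With Proposition \ref{prop:obs} this gives
\[
\int_\R e^{-2\alpha|t|}\|(\zeta_A\eta)'\|^2dt\le4A\nu^2+\frac12\int_\R e^{-2\alpha|t|}\|(\zeta_A\eta)'\|^2dt .
\]
The integral is finite, so it is at most $8A\nu^2$. Using Proposition \ref{prop:obs} again and \eqref{deriv}, and letting $\alpha\to0^+$, we obtain
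\begin{equation}\label{main}
\int_\R\big(\|\rho\eta'\|^2+\|\rho\eta\|^2+|z|^{2n}\big)\,dt\lesssim A\nu^2\lesssim A\delta^2 .
\end{equation}
Since $e^{-\langle x\rangle}\le\rho$, this proves \eqref{concl1}.

The function $X^2$ is integrable and has bounded derivative. So $X\to0$ as $t\to\pm\infty$, which gives the first two limits in \eqref{concl2}. By \eqref{eqA}, $\frac d{dt}\mathbf Q(\eta)=\ip F{\im\eta}=O(X^2)$, so $\mathbf Q(\eta)$ has limits at $\pm\infty$. Conservation of mass reads
\[
\mathbf Q(u_0)=\omega^{\frac2{p-1}-\frac12}\mathbf Q(\phi)+\mathbf Q(\eta)+O(|z|+X).
\]
As $p\ne5$, $\omega$ has limits $\omega_\pm$, and $|\omega_\pm-1|\le\nu$.
\end{proof}

\section{The virial inequality: proof of Proposition \ref{prop:vir}}

Write $\zeta=\zeta_A$, $v=\zeta\eta$ and $\varphi(x)=\int_0^x\zeta^2$, so that $|\varphi|\le\min(|x|,A)$. The operator $D=\varphi\partial_x+\frac12\varphi'$ is skew-symmetric. Set $\mathcal I=\frac12\ip{\im\eta}{D\eta}=\frac12\Im\int\varphi\overline\eta\eta'$. Then $|\mathcal I|\le A\nu^2$, and $\dot{\mathcal I}=\ip{\im\dot\eta}{D\eta}$ together with \eqref{eqA} gives
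\begin{equation}\label{virid}
\dot{\mathcal I}=\int\big(\zeta^2|\eta'|^2+\zeta\zeta'\Re(\overline\eta\eta')\big)-\frac{p-1}{2(p+1)}\int\zeta^2|\eta|^{p+1}+\ip F{D\eta}.
\end{equation}
To justify this, mollify \eqref{eqA} in $x$, integrate the resulting identity in $t$, and pass to the limit using $\eta\in C^0(\R,H^1)$ and $\im\dot\eta+\eta''\in C^0(\R,L^2)$.

Since $\zeta\eta'=v'+A^{-1}\sgn(x)v$, the first integral in \eqref{virid} equals
\[
\ip{\zeta\eta'}{v'}=\|v'\|^2-A^{-1}|v(0)|^2 .
\]
Sobolev's inequality on $(-1,1)$, the bound in \eqref{eqA}, and \eqref{deriv} give
\[
|v(0)|^2+|\ip F{D\eta}|\lesssim X(X+\|v'\|).
\]
For the nonlinear term we integrate by parts on each half line, as in \cite{KMM}:
\[
J:=\int\zeta^{-2}|v|^4\le2A\int\zeta^{-2}|v|^3|v'|\le2A\|\eta\|_{L^\infty}J^{1/2}\|v'\| .
\]
Since $p>3$ and $\|\eta\|_{L^\infty}\le\nu\le1$, we get $\int\zeta^2|\eta|^{p+1}\le J\le4A^2\nu^2\|v'\|^2$. Therefore
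\[
\dot{\mathcal I}\ge(1-2A^2\nu^2)\|v'\|^2-CX(X+\|v'\|),
\]
and Young's inequality completes the proof.\qed

\section{The Fermi Golden Rule: proof of Proposition \ref{prop:obs}}

\begin{lemma}\label{lem:stat}
For every $\beta>0$ there is $A\ge1/\kappa$ such that
\begin{equation}\label{stat}
\|Y\|_\rho\le\beta\|(\zeta_Ah)'\|+A\|(\mathcal H-\tau)Y\|_\rho
\end{equation}
for all $\tau\in\R$ and all $Y=(h,c_+,c_-)$ with $h=Ph\in H^1_\rad(\R,\C^2)$ for which the right hand side is finite.
\end{lemma}

\begin{proof}
Otherwise, for all large integers $j$ there are $\tau_j\in\R$ and $Y^j=(h^j,c^j_+,c^j_-)$ as above with
\[
\|Y^j\|_\rho=1,\qquad\|(\zeta_jh^j)'\|\le1/\beta,\qquad\|(\mathcal H-\tau_j)Y^j\|_\rho\le1/j .
\]
The functions $\zeta_jh^j$ are equicontinuous and bounded by $C_\beta\langle x\rangle^{1/2}$. Along a subsequence they converge locally uniformly to an even function $h$ with $h'\in L^2$, and $c^j_\pm\to c_\pm$. Since $\zeta_j\to1$ and $|\rho h^j|\le C_\beta\langle x\rangle^{1/2}\rho^{1/2}$ for $j\ge2/\kappa$, dominated convergence gives $\|Y^j-Y\|_\rho\to0$, where $Y=(h,c_+,c_-)$. In particular $\|Y\|_\rho=1$ and $Ph=h$.

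It follows that $\tau_jY^j\to\mathcal HY$ in the sense of distributions. Pairing with a test element that does not annihilate $Y$, we see that $\tau_j$ has a finite limit $\tau$. Thus
\[
\mathcal HY=\tau Y .
\]

Suppose $c_+\ne0$. Then $\tau=n\lambda$, $c_-=0$ and $(H-n\lambda)h=c_+P\sigma_3G$. By \eqref{HN}, $H-n\lambda$ is invertible on $\mathcal N$. So there is $k\in h+\mathcal N$ with
\[
(H-n\lambda)k=c_+\sigma_3G .
\]
Since $k'\in L^2$ and $n\lambda\neq1$, Lemma \ref{lem:ode} shows that $k$ and $k'$ decay exponentially. The function $g$ in \eqref{gamma} is bounded, hence so are $g''$ and $g'$. We may therefore integrate by parts:
\[
c_+\gamma_n(p)=[(H-n\lambda)k,g]=[k,(H-n\lambda)g]=0 .
\]
This contradicts \eqref{gamma}, so $c_+=0$. The same argument with $-n\lambda$, $\sigma_1G$ and $\sigma_1g$ gives $c_-=0$. Then $Hh=\tau h$, and Lemma \ref{lem:liou} gives $h=0$. This contradicts $\|Y\|_\rho=1$.
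\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obs}]
Take $A$ from Lemma \ref{lem:stat}. Let $Y_\alpha=e^{-\alpha|t|}(\vec\eta,z^n,\overline z^n)$ and $E_\alpha=\im\dot Y_\alpha-\mathcal HY_\alpha$. By \eqref{eqB},
\[
\|E_\alpha\|_\rho\lesssim(\nu+\alpha)e^{-\alpha|t|}X .
\]
For each $\tau\in\R$ the integral $\widehat Y_\alpha(\tau)=\int_\R e^{\im\tau t}Y_\alpha\,dt$ converges in $H^1_\rad\times\C^2$, and its first component is fixed by $P$. Integration by parts in $H^{-1}\times\C^2$ gives $(\tau-\mathcal H)\widehat Y_\alpha(\tau)=\widehat E_\alpha(\tau)$. Apply \eqref{stat} to $\widehat Y_\alpha(\tau)$ and take the $L^2$ norm in $\tau$. By Plancherel's identity,
\[
\|e^{-\alpha|t|}X\|_{L^2_t}\le\beta\|e^{-\alpha|t|}(\zeta_A\eta)'\|_{L^2_tL^2_x}+CA(\nu+\alpha)\|e^{-\alpha|t|}X\|_{L^2_t}.
\]
The last term is finite, and it is absorbed once $CA(\nu+\alpha)\le1/2$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

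\section{The truncated profile: proof of the claim in Remark \ref{rem:lin}}\label{sec:lin}

Let $\phi^{\rm lin}[\omega,z]$ be given by \eqref{scal} without the term $O(|z|^2)$. Up to the normalization and a conjugation of $z$, this is the profile displayed in \cite[Theorem 1.7]{CM}. The exponents considered there satisfy $p>4$. Set $\|w\|_*=\|e^{-\langle x\rangle}w\|$. In this section $A$ is fixed as in \eqref{main}.

\begin{proposition}
In Theorem \ref{thm:main} let $p>4$ and $n\ge3$. There are $r_0,c_0>0$ such that, for all small $s>0$, the solution with $u_0=\phi[1,s]$ has the following property. For any decomposition $u=e^{\im\vartheta^\flat}(\phi^{\rm lin}[\omega^\flat,z^\flat]+\eta^\flat)$ with continuous parameters and $|\omega^\flat-1|+|z^\flat|\le r_0$, we have $\int_0^\infty\|\eta^\flat\|_*^2\,dt\ge c_0$.
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{sec:mod}. Here $\eta(0)=0$ and $\nu\lesssim s$.

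\emph{Step 1: $\int_0^\infty|z|^4dt\gtrsim1$.} Let $\mathbf S=\mathbf E+\mathbf Q$ and
\[
W=\mathbf S(u_0)-\mathbf S(\Phi)-\ip{\nabla\mathbf S(\Phi)}\eta .
\]
Then $W(0)=0$. Since $\partial_\omega\mathbf S(\phi_\omega)=(1-\omega)\partial_\omega\mathbf Q(\phi_\omega)$,
\[
W(+\infty)=\mathbf S(u_0)-\mathbf S(\phi_{\omega_+})\ge\mathbf S(u_0)-\mathbf S(\phi)=\tfrac12\lambda\ip abs^2+O(s^3).
\]
Put $B=\nabla\mathbf S(\Phi+\eta)-\nabla\mathbf S(\Phi)$ and $K=R+\im M$. The equations for $\Phi$ and $\eta$ read
\[
\im\dot\Phi=\nabla\mathbf S(\Phi)+(\dot\vartheta-1)\Phi+K,\qquad\im\dot\eta=B+(\dot\vartheta-1)\eta-K .
\]
Using them and $\ip{\im\nabla\mathbf S(\Phi+\eta)}{\Phi+\eta}=0$, we find
\[
\dot W=(\dot\vartheta-1)\ip{\im B}\eta-\ip{f(\Phi+\eta)-f(\Phi)-Df(\Phi)\eta}{\dot\Phi}-\ip{\im B}K .
\]
The first two terms are $O(\nu X^2)$, because $\ip{\im B}\eta=-\ip{\im(f(\Phi+\eta)-f(\Phi)-f(\eta))}\eta$ and $|\dot\Phi|\lesssim\nu\rho^3$. By \eqref{homol}, $\xi_\m''$ and $\xi_\m'''$ are $O(\rho^4)$. As $f\in C^4$ and $n\ge3$, Taylor's formula in $z$ gives $|R|+|R'|\lesssim|z|^3\rho^3$. With Lemma \ref{lem:eq} we get $|K|+|K'|\lesssim(|z|^3+\nu X)\rho^3$, and so
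\[
|\dot W|\lesssim(|z|^3+\nu X)(X+\|\rho\eta'\|).
\]
Now \eqref{main} yields $s^2\lesssim s\|z^3\|_{L^2(0,\infty)}+s^3$. Hence $s^2\lesssim\int_0^\infty|z|^6\lesssim s^2\int_0^\infty|z|^4$.

\emph{Step 2: $\xi_{(1,1)}$ is not a real combination of the $e_j$.} Otherwise $\xi_{(1,1)}=c_2e_2+c_3a$, since it is real. Applying $L_+$ gives
\[
-c_2\phi+c_3\lambda b=G_{(1,1)}=\tfrac{p-1}4\phi^{p-2}(pa^2+b^2).
\]
The right hand side is not zero, and it is $O(e^{-2|x|})$ with all its derivatives. So $c_3\ne0$. Then $a=(c_3\lambda^2)^{-1}L_-G_{(1,1)}$ and $b=\lambda^{-1}L_+a$ are $O(e^{-2|x|})$ with their derivatives. This contradicts Levinson's theorem, as $\sqrt{1\pm\lambda}<2$.

\emph{Step 3.} By Step 2 there is a real functional $\ell$, $\R$-linear and continuous for $\|\cdot\|_*$, with $\ell(e_j)=0$ for all $j$ and $\ell(\xi_{(1,1)})=1$. Let $\theta\in[-\pi,\pi]$ equal $\vartheta^\flat-\vartheta$ modulo $2\pi$, and let $\Delta=(\theta,\omega^\flat-\omega,z^\flat-z)\in\R^4$. Comparing the two decompositions of $u$, we have in the norm $\|\cdot\|_*$
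\[
e^{\im\theta}\phi^{\rm lin}[\omega^\flat,z^\flat]-\phi^{\rm lin}[\omega,z]=\sum_{|\m|=2}z^\m\xi_\m+O\big(\nu|z|^2+X+\|\eta^\flat\|_*\big).
\]
The left hand side equals $\sum_j\Delta_je_j+O((\nu+|\Delta|)|\Delta|)$. For small $r_0$ and $s$ its norm is $\gtrsim|\Delta|$. This follows from the expansion when $\theta$ is small, and otherwise from closeness to $(e^{\im\theta}-1)\phi$. So $|\Delta|\lesssim\min(1,|z|^2+X+\|\eta^\flat\|_*)$. Applying $\ell$, we get for a constant $c\in\C$
\[
|z|^2+\Re(cz^2)=O\big(\nu|z|^2+X+\|\eta^\flat\|_*\big).
\]
Multiply by $|z|^2$ and integrate on $[0,T]$. For the oscillating term use $\partial_t(z^3\overline z)=-2\im\lambda z^3\overline z+O(\nu|z|^4+|z|^3X)$. Young's inequality and \eqref{main} then give
\[
\int_0^T|z|^4dt\lesssim s^2+\int_0^T\|\eta^\flat\|_*^2\,dt .
\]
Letting $T\to\infty$, we conclude by Step 1.
\end{proof}

\end{document}
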